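\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ss}{\mathcal S}
\newcommand{\MP}{(\mathcal{MP})}
\newcommand{\FP}{{\rm FP}}
\newcommand{\step}[1]{\par\medskip{\it Step #1.}}

\title{Particle approximation of the doubly parabolic Keller-Segel equation
in the whole subcritical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

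\begin{document}
\maketitle

\begin{abstract}
We consider the singular and non-Markovian particle system attached to the
parabolic-parabolic Keller-Segel equation in the plane. Fournier and
Toma\v sevi\'c built this system, and proved its convergence along subsequences,
for small values of the sensitivity $\chi$. We reach every $\chi<8\pi$: as soon
as $N$ exceeds a number that does not depend on the initial condition, the
$N$-particle system exists for all times, its empirical measure is tight, and the
limit points solve the nonlinear martingale problem. If the initial distribution
has no atom and the initial concentration has finite energy, the whole sequence
converges to a deterministic limit. The main point is that the free energy of the
limit equation forces the particles to spread, at every scale, with a probability
bounded from below.
\end{abstract}

\section{Introduction and main results}

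This paper deals with the mean-field derivation of the system
\begin{equation}\label{KS}
\begin{cases}
\partial_t\rho_t=\Delta\rho_t-\chi\nabla\cdot(\rho_t\nabla c_t),\\[3pt]
\theta\,\partial_tc_t=\Delta c_t-\lambda c_t+\rho_t,
\end{cases}
\qquad t>0,\quad x\in\R^2,
\end{equation}
of Keller-Segel \cite{KS}. A population of cells, with distribution
$\rho_t\in\Pp(\R^2)$, climbs the gradient of a substance that it produces, with
concentration $c_t$. The parameters are the sensitivity $\chi>0$, the relaxation
time $\theta>0$ and the degradation rate $\lambda\geq0$.

\medskip

The value $8\pi$ is critical. Solutions are global when $\chi<8\pi$, see
Calvez-Corrias \cite{CC} and Mizoguchi \cite{Mi}, and also when $\chi=8\pi$, see
Hosono \cite{Ho}. When $\chi>8\pi$, some solutions blow up, see Mizoguchi
\cite{Mi2}, while others are global if $\theta$ is large, see Biler-Guerra-Karch
\cite{BGK} and Corrias-Escobedo-Matos \cite{CEM}.

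\medskip

Let $g_t(x)=(4\pi t)^{-1}e^{-|x|^2/(4t)}$, let $P_t$ be the convolution by $g_t$,
with $P_0={\rm Id}$, and let
$$
K_t=\theta^{-1}e^{-\lambda t/\theta}g_{t/\theta},\qquad
b_t=e^{-\lambda t/\theta}P_{t/\theta}c_0 .
$$
For a family $\nu=(\nu_s)_{s\geq0}$ of finite measures on $\R^2$ and for
$\gamma\in(\frac32,2)$, we put
$$
G_t[\nu](x)=\int_0^t(\nabla K_{t-s}*\nu_s)(x)\dd s,\qquad
S^\gamma_t[\nu](x)=\int_0^t\!\int_{\R^2}\frac{\nu_s(\dd y)\,\dd s}{(t-s+|x-y|^2)^\gamma},
\qquad S_t=S_t^{7/4}.
$$
The second equation of \eqref{KS} is solved by
$c_t=b_t+\int_0^tK_{t-s}*\rho_s\dd s$, so that $\nabla c_t=\nabla b_t+G_t[\rho]$
and $\rho$ is the only unknown. We always assume that $c_0\geq0$ belongs to
$L^p(\R^2)$ for some $p\in(2,\infty]$. Apart from admissibility, the next three
definitions are those of Fournier-Toma\v sevi\'c \cite{FT}. The particle system
was proposed by Talay-Toma\v sevi\'c \cite{TT}.

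\begin{mydef}\label{defweak}
A family $\rho\in C([0,T],\Pp(\R^2))$ is a weak solution to \eqref{KS} on $[0,T]$ if
\begin{equation}\label{integ}
\int_0^T\!\int_{\R^2}\int_0^t\big((K_{t-s}+|\nabla K_{t-s}|)*\rho_s\big)(x)\,\dd s\,\rho_t(\dd x)\,\dd t<\infty
\end{equation}
and if, for $\varphi\in C^2_b(\R^2)$ and $t\in[0,T]$,
$$
\int\varphi\,\dd\rho_t=\int\varphi\,\dd\rho_0+\int_0^t\!\int
\Big(\Delta\varphi+\chi\nabla\varphi\cdot(\nabla b_s+G_s[\rho])\Big)\dd\rho_s\,\dd s .
$$
It is called admissible if moreover $\int_0^T\int S_t[\rho]\,\dd\rho_t\,\dd t<\infty$.
On $[0,\infty)$, these conditions are required for every $T$.
\end{mydef}

\begin{mydef}
A law $\Q$ on $C([0,\infty),\R^2)$, with time marginals $(\Q_t)_{t\geq0}$, solves
$\MP$ with initial law $\rho_0$ if $\Q_0=\rho_0$, if $(\Q_t)_{t\geq0}$ satisfies
\eqref{integ} for every $T$ and if, $w$ being the canonical process,
$$
\varphi(w_t)-\varphi(w_0)-\int_0^t\Big(\Delta\varphi+\chi\nabla\varphi\cdot
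(\nabla b_s+G_s[\Q])\Big)(w_s)\dd s
$$
is a $\Q$-martingale for each $\varphi\in C^2_c(\R^2)$.
\end{mydef}

The marginals of such a law form a weak solution. Given $N$ processes
$X^1,\dots,X^N$, we write
$$
\mu_t=\frac1N\sum_{j=1}^N\delta_{X^j_t}\qquad\text{and}\qquad
\mu^{(i)}_t=\frac1{N-1}\sum_{j\neq i}\delta_{X^j_t}.
$$

\begin{mydef}\label{defPS}
An $N$-Keller-Segel particle system is a family of continuous adapted processes
$X^1,\dots,X^N$, on a filtered probability space carrying a $2N$-dimensional
Brownian motion $(W^1,\dots,W^N)$, such that a.s., for all $t\geq0$ and $i\neq j$,
we have $\int_0^t\int_0^s|\nabla K_{s-v}(X^i_s-X^j_v)|\dd v\dd s<\infty$ and
\begin{equation}\label{PS}
X^i_t=X^i_0+\sqrt2W^i_t+\chi\int_0^t\big(\nabla b_s+G_s[\mu^{(i)}]\big)(X^i_s)\dd s .
\end{equation}
\end{mydef}

Here is our main result.

\begin{theorem}\label{main}
Let $\chi\in(0,8\pi)$ and $\theta>0$. There is an integer $N_0=N_0(\chi,\theta)$
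with the following properties. Take any $\lambda\geq0$, any nonnegative
$c_0\in L^p(\R^2)$ with $p>2$ and, for each $N\geq N_0$, any exchangeable initial
law on $(\R^2)^N$.

\medskip

(i) For each $N\geq N_0$, there is an exchangeable $N$-Keller-Segel particle
system $(X^{i,N}_t)_{t\geq0,i\leq N}$ with this initial law. If
$\beta\in(1,\frac32]$ satisfies $\beta(\frac12+\frac1p)<1$ and if
$\gamma=1+\frac\beta2$, then for all $T>0$,
\begin{equation}\label{bounds}
\sup_{N\geq N_0}\E\Big[\int_0^T\Big(\frac1{|X^{1,N}_t-X^{2,N}_t|^\beta}
+\int_0^t\frac{\dd s}{(t-s+|X^{1,N}_t-X^{2,N}_s|^2)^\gamma}\Big)\dd t\Big]<\infty .
\end{equation}

(ii) Let $\mu^N=\frac1N\sum_{i=1}^N\delta_{(X^{i,N}_t)_{t\geq0}}$ be the empirical
measure of this system, and suppose that $\mu^N_0$ tends in probability to some
$\rho_0\in\Pp(\R^2)$. Then $(\mu^N)_{N\geq N_0}$ is tight in
$\Pp(C([0,\infty),\R^2))$, and each limit point a.s. solves $\MP$ with initial
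law $\rho_0$.

\medskip

(iii) Suppose in addition that $\rho_0$ has no atom and that
$\nabla c_0\in L^2(\R^2)$. Then \eqref{KS} has exactly one admissible solution
$(\rho_t)_{t\geq0}$ issued from $\rho_0$, exactly one solution $\Q$ to $\MP$ has
these marginals, and $\mu^N$ tends to $\Q$ in probability.
\end{theorem}

The system is obtained by letting $\e\to0$ in
\begin{equation}\label{PSe}
X^i_t=X^i_0+\sqrt2W^i_t+\int_0^tA^i_s\dd s,\qquad
A^i_t=\chi\big(\nabla b_{t+\e}+G_t[P_\e\mu^{(i)}]\big)(X^i_t).
\end{equation}
For $\e>0$ the coefficients are bounded and Lipschitz continuous, so \eqref{PSe}
has a unique strong solution, which is exchangeable if its initial condition is.
For this smoothed system we can treat any $\chi$, until the limit develops an
atom, however fast $\e$ tends to $0$.

\begin{theorem}\label{super}
Let $\chi>0$ be arbitrary and assume that $\nabla c_0\in L^2(\R^2)$. Let $\rho$ be
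an admissible solution on $[0,T]$ such that $\rho_t$ has no atom for any
$t\in[0,T]$. Let $\e_N>0$ tend to $0$, and let $\mu^N_t$ be the empirical measure
of \eqref{PSe} with $\e=\e_N$ and with exchangeable initial conditions such that
$\mu^N_0\to\rho_0$ in probability. Then $\sup_{t\leq T}d(\mu^N_t,\rho_t)\to0$ in
probability, where $d$ is the bounded Lipschitz distance.
\end{theorem}

\begin{remark}
A weak solution such that $\sup_{t\leq T}\sqrt t\,\|\rho_t\|_2<\infty$ is
admissible. Indeed, the Young inequality gives
$\int S_t[\rho]\dd\rho_t\leq C\int_0^t(t-s)^{-3/4}\|\rho_s\|_2\|\rho_t\|_2\dd s\leq Ct^{-3/4}$.
\end{remark}

\paragraph{About the threshold.}
Existence, tightness and convergence along subsequences are proved in \cite{FT} for
$\chi<\chi^*_{\theta,p}$. The values obtained there are about $3.28$ as
$\theta\to0$, $1.39$ for $\theta=1$ and $1.65/\sqrt\theta$ as $\theta\to\infty$,
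the last two for $p$ large enough. The recent paper \cite{FT2}, on a two-species
system, has the same threshold, and its authors expect the result of \cite{FT} to
hold for all $\chi<8\pi$ and all $\theta>0$. Theorem~\ref{main} confirms this for
$N\geq N_0$. Point (iii) seems to be new for every $\chi>0$.

\medskip

We do not compute $N_0$, whereas \cite{FT} covers all $N\geq2$ in its range of
$\chi$. Some restriction on $N$ is to be expected near $8\pi$: when
$\theta=\lambda=0$ and $N=2$, the distance between the particles is a multiple of
a Bessel process of dimension $2-\chi/(2\pi)$, and the drift is integrable only if
$\chi<2\pi$. We do not prove uniqueness for the $N$-particle system, nor for the
limit when $\rho_0$ has atoms.

\paragraph{References.}
When $\theta=0$ the system is Markovian. It was studied by Fournier-Jourdain
\cite{FJ} for $\chi<2\pi$, and up to the critical value by Bresch-Jabin-Wang
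\cite{BJW} and Tardy \cite{T}. When $\theta>0$, propagation of chaos without
smoothing was known in dimension one, see Jabir-Talay-Toma\v sevi\'c \cite{JTT}.
In the plane, Stevens \cite{St} and Chen-Wang-Yang \cite{CWY} obtain convergence
of the whole sequence with a cutoff that vanishes slowly enough, polynomially for
a two-species system in \cite{St} and logarithmically in \cite{CWY}. Le Meur
\cite{LM} gives quantitative results for a regularized model. For deterministic
systems without memory, Nguyen-Serfaty \cite{NS} use heat mollification at several
scales to follow attractive Coulomb particles in the plane as long as the limit is
smooth.

\medskip

Several of our tools are borrowed. Lemma~\ref{pair} is the {\it Markovianization}
of \cite{FT}, combined with the moment argument of \cite{FJ}, and written for
general drifts. That small local mass implies regularity is a classical principle
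in chemotaxis, see Senba-Suzuki \cite{SS}. The free energy with the entropy
$(1+\rho)\log(1+\rho)$ and its lower bound come from Nagai-Senba-Yoshida
\cite{NSY}, Nagai \cite{Na} and Mizoguchi \cite{Mi}. The link between inequality
\eqref{GN} below and the value $8\pi$ was exploited, for $\theta=0$, by
Blanchet-Carlen-Carrillo \cite{BCC}. The heat estimates of the appendix are due to
Meyer \cite{Me} and Yamazaki \cite{Ya}, and Proposition~\ref{uniq} ends with the
usual argument in Kato's norms, as in \cite{BGK,CEM}.

\paragraph{Strategy.}
As in \cite{FT}, everything rests on a bound on $\E[\int_0^T|A^1_t|^\beta\dd t]$,
for some $\beta>1$, that is uniform in $N$ and $\e$. The constant $8\pi$ comes from
the free energy of \eqref{KS}, which is infinite for an empirical measure. We use
it one scale at a time.

\medskip

First, as long as balls of some radius $r$ carry a small mass, the short range
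attraction is weak and the computation of \cite{FT} closes, whatever $\chi$. The
resulting estimate shows that the mollified empirical measure is an approximate
solution to \eqref{KS}. Second, if $\chi<8\pi$, such an approximate solution is
spread at time $t$ over a distance of order $\sqrt t$, with a constant that
depends neither on $r$ nor on the initial condition. This is because the
dissipation dominates a superlinear power of the free energy. Third, the problem
is invariant under parabolic scaling, with the same $N$, and the whole past before
an instant $\tau$ only creates a drift of size $C(t-\tau)^{-1/2}$.

\medskip

Consequently, for $N\geq N_0$, particles that are spread at scale $r$ become spread
at scale $16r$ with probability at least $\frac12$, and such an attempt costs
$C\sqrt r$ in $\E[\int|A^1_t|^{3/2}\dd t]$. The mean of $\sqrt r$ doubles at each
attempt, whatever happens in case of failure. The total cost is therefore bounded
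by that of the largest scale.

\paragraph{Plan of the paper.}
Section~\ref{sloc} contains the estimates that hold while the local mass is small.
In Section~\ref{sspread} we show that approximate solutions spread, and in
Section~\ref{smain} we deduce the uniform bound on the drift. Points (i) and (ii)
of Theorem~\ref{main} are proved in Sections~\ref{sex} and~\ref{sconv}, point
(iii) and Theorem~\ref{super} in Section~\ref{suniq}. A linear estimate is
postponed to Appendix~\ref{app}.

\section{Estimates before concentration}\label{sloc}

In this section $\chi>0$ is arbitrary. In Sections~\ref{sloc} to~\ref{smain},
constants may depend on $\chi$, $\theta$ and on the parameters that we indicate,
but never on $\lambda$, $N$, $\e$ or the initial conditions. We will often use
that, for $\ell\geq0$, $0\leq k\leq3$ and $q\in[1,\infty]$,
\begin{equation}\label{K}
|\nabla^kP_\ell K_t(x)|\leq C(t+\ell+|x|^2)^{-1-\frac k2},\qquad
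\|\nabla^kK_t\|_q\leq Ct^{-1-\frac k2+\frac1q}.
\end{equation}
The concentration of $\nu\in\Pp(\R^2)$ at scale $r>0$ is measured by
$$
m_r(\nu)=4\pi r^2\|P_{r^2}\nu\|_\infty=\sup_{x\in\R^2}\int e^{-|x-y|^2/(4r^2)}\nu(\dd y)\leq1 .
$$
The following properties are read on these two expressions.
\begin{itemize}
\item[(m1)] $m_r(\nu)$ is nondecreasing in $r$ and Lipschitz continuous in $\nu$
for $d$. Every ball of radius $r$ has $\nu$-mass at most $2m_r(\nu)$.
\item[(m2)] $m_r(P_\ell\nu)\leq\min\{m_r(\nu),r^2/\ell\}$, and
$m_r(\nu)\leq2m_r(P_\ell\nu)$ if $\ell\leq r^2$.
\item[(m3)] $\lim_{r\to0}m_r(\nu)=0$ if and only if $\nu$ has no atom. By Dini's
theorem, the convergence is uniform on compact sets of atomless measures.
\end{itemize}
If $\tilde\nu_t$ is the image of $\nu_{r^2t}$ under $x\mapsto x/r$, and if
$\tilde G$ is defined with $r^2\lambda$ in place of $\lambda$, then
\begin{equation}\label{scal}
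rG_{r^2t}[P_\e\nu](rx)=\tilde G_t[P_{\e/r^2}\tilde\nu](x),\qquad
m_{ra}(P_\e\nu_{r^2t})=m_a(P_{\e/r^2}\tilde\nu_t).
\end{equation}

We denote by $\|\cdot\|_{q,k}$ the norm of the Lorentz space $L^{q,k}(\R^2)$, for
$q\in(1,\infty)$ and $k\in\{1,\infty\}$. It is equivalent to
$\int_0^\infty|\{|f|>a\}|^{1/q}\dd a$ if $k=1$ and to
$\sup_aa|\{|f|>a\}|^{1/q}$ if $k=\infty$. Recall that
$L^{q,1}\subset L^q\subset L^{q,\infty}$, that $L^{q/(q-1),\infty}$ is the dual of
$L^{q,1}$, and that $\|fg\|_{6/5,k}\leq C\|f\|_{2,\infty}\|g\|_{3,k}$, see O'Neil
\cite{ON}. By interpolation, $H^2\subset L^{3,1}$ and, if $\|f\|_1\leq2$,
\begin{equation}\label{interp}
\|f\|_{3,1}\leq C\|f\|_\infty^{2/3},\qquad
\|f\|_2\leq C\|f\|_{3,\infty}^{3/4},\qquad
\|f\|_{3/2}\leq C\|f\|_{3,\infty}^{1/2}.
\end{equation}

We begin with the field created by a family of measures with small local mass.

\begin{lemma}\label{field}
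Let $(\nu_s)_{s<t}$ be probability measures such that $m_r(\nu_s)\leq m$ for all
$s<t$. Then $G_t[\nu]=G^1+G^2$, where
$$
|G^1|\leq Cm^{1/3}(S_t[\nu])^{2/3},\qquad\|G^1\|_{2,\infty}\leq C\sqrt m,\qquad
\|G^2\|_\infty\leq C/r .
$$
\end{lemma}

\begin{proof}
In $G_t[\nu](x)=\int_0^t\int\nabla K_{t-s}(x-y)\nu_s(\dd y)\dd s$, let $G^1(x)$ and
$G^2(x)$ be the contributions of $\{|x-y|<r\}$ and $\{|x-y|\geq r\}$. By \eqref{K},
$|G^2|\leq C\int_0^\infty(s+r^2)^{-3/2}\dd s\leq C/r$.

For $a>0$ and $z\geq t-s$, we have $z^{-3/2}\leq a^{1/4}z^{-7/4}+(a\vee(t-s))^{-3/2}$.
With $z=t-s+|x-y|^2$ and (m1), this gives
$|G^1(x)|\leq C(a^{1/4}S_t[\nu](x)+ma^{-1/2})$. The first bound follows by
optimizing in $a$.

Next, the part of $G^1$ coming from $t-s>a$ is bounded by $\alpha:=C_1ma^{-1/2}$,
and the part coming from $t-s\leq a$ has $L^1$ norm at most $C\sqrt a$. Hence
$|\{|G^1|>2\alpha\}|\leq C\sqrt a/\alpha=CC_1m/\alpha^2$, and $\alpha$ takes all
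positive values as $a$ varies.
\end{proof}

The error due to a mollification is also controlled by $S^\gamma$.

\begin{lemma}\label{comm}
For $\gamma\in(\frac32,2)$, $s,\ell>0$ and $z,z'\in\R^2$,
\begin{equation}\label{comm1}
|\nabla K_s(z)-\nabla P_\ell K_s(z+z')|\leq
C\ell^{\gamma-\frac32}\big(1+|z'|^2/\ell\big)^2(s+|z|^2)^{-\gamma}.
\end{equation}
Consequently, for any family $\nu$ of probability measures and any $x\in\R^2$,
\begin{equation}\label{comm2}
\big\|g_\ell(\cdot-x)\big(G_t[\nu](x)-G_t[P_\ell\nu](\cdot)\big)\big\|_{6/5,1}
\leq C\ell^{1/12}S_t[\nu](x).
\end{equation}
\end{lemma}

\begin{proof}
Put $q=s+|z|^2$ and $\omega=\ell+|z'|^2$. If $q\leq4\omega$, the left side of
\eqref{comm1} is at most
$C(q^{-3/2}+\ell^{-3/2})\leq C\ell^{-3/2}(\omega/q)^\gamma$. If $q>4\omega$, then
$s+|z+az'|^2\geq q/4$ for $a\in[0,1]$. Differentiating
$a\mapsto\nabla P_{a\ell}K_s(z+az')$ and using \eqref{K}, we bound the left side by
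$$
C(|z'|q^{-2}+\ell q^{-5/2})\leq C(\omega/q)^{1/2}q^{-3/2}\leq C\omega^{\gamma-3/2}q^{-\gamma}.
$$
Both bounds imply \eqref{comm1}. For \eqref{comm2}, take $\gamma=\frac74$ and note
that $(1+|z'|^2/\ell)^2g_\ell(z')\leq Cg_{2\ell}(z')$ and
$\|g_{2\ell}\|_{6/5,1}=C\ell^{-1/6}$.
\end{proof}

We turn to the linear equation $\partial_tu=\Delta u-\nabla\cdot(uV)$, which we
call $\FP(V)$. Set $\Bb_s[F]_t=\int_s^t\nabla\cdot P_{t-v}F_v\dd v$. It is
classical that, if $V$ is bounded on $[s,T]\times\R^2$ and if $u_s$ is a bounded
probability density, then $u_t=P_{t-s}u_s-\Bb_s[uV]_t$ has a unique bounded
solution. It consists of probability densities and satisfies $u\in L^2(s,T;H^1)$
and $\partial_tu\in L^2(s,T;H^{-1})$. We call it the {\it exact solution}.

\begin{mydef}\label{defapp}
A uniformly bounded family $(u_t)_{t\in[s,T]}$ of probability densities solves
$\FP(V)$ on $[s,T]$ with error $\zeta$ if, for all $t\in[s,T]$,
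$$
u_t=P_{t-s}u_s-\Bb_s[uV+R]_t+Z_t,\qquad\text{where}\qquad
\int_s^T\|R_t\|_{6/5,1}\dd t+\sup_{t\in[s,T]}\|Z_t\|_{H^2}\leq\zeta .
$$
\end{mydef}

Such a family solves $\FP(V)$ with error $2\zeta$ on any subinterval $[s',T']$: it
suffices to replace $Z_t$ by $Z_t-P_{t-s'}Z_{s'}$. The next lemma is proved in
Appendix~\ref{app}.

\begin{lemma}\label{lin}
There is a universal $\kappa>0$ such that the following holds. Let $0\leq s<T$ and
let $V=V^1+V^2$ be bounded on $[s,T]\times\R^2$, with
$\|V^1_t\|_{2,\infty}\leq\kappa$ and $\|V^2_t\|_\infty\leq L$ for all $t$. Let $u$
solve $\FP(V)$ on $[s,T]$ with error $\zeta$, and let $\bar u$ be the exact
solution with $\bar u_s=u_s$. Then, with $C$ depending only on $L$ and $T$,
$$
\int_s^T\|u_t-\bar u_t\|_{3,1}\dd t\leq C\zeta\qquad\text{and}\qquad
\|\bar u_t\|_{3,\infty}\leq C\Big(\frac{m_{\sqrt{t-s}}(u_s)}{t-s}\Big)^{2/3}
\quad\text{for $t\in(s,T]$.}
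$$
\end{lemma}

We now recall the computation of \cite{FT}, in the form that we need.

\begin{lemma}\label{pair}
Let $\dd X_t=\sqrt2\dd W_t+A_t\dd t$ and $\dd X'_t=\sqrt2\dd W'_t+A'_t\dd t$, where
$(W,W')$ is a $4$-dimensional Brownian motion and $A,A'$ are bounded and
progressive. Let $\beta\in(1,2)$ and $\gamma=1+\frac\beta2$. For any stopping time
$\sigma\leq T$,
$$
\E\Big[\int_0^\sigma\!\Big(\frac1{|X_t-X'_t|^\beta}+\int_0^t\!\frac{\dd s}{(t-s+|X_t-X'_s|^2)^\gamma}\Big)\dd t\Big]
\leq C_\beta\Big(1+T+\E\Big[\int_0^\sigma\!(|A_t|^\beta+|A'_t|^\beta)\dd t\Big]\Big).
$$
\end{lemma}

\begin{proof}
Call $C_\beta I$ the right side, put $U=X-X'$ and fix $\alpha>0$.

\step1 Let $n=2-\beta\in(0,1)$ and $\psi(x)=(\alpha+|x|^2)^{n/2}$. We have
$|\psi(x)-\psi(y)|\leq|x-y|^n\leq1+|x-y|$, so that
$\E[\psi(U_\sigma)-\psi(U_0)]\leq CI$. Moreover
$\Delta\psi\geq n^2(\alpha+|x|^2)^{-\beta/2}$ and
$|\nabla\psi|\leq(\alpha+|x|^2)^{(1-\beta)/2}$. By the Young inequality,
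$$
2\Delta\psi(U_t)+\nabla\psi(U_t)\cdot(A_t-A'_t)\geq
n^2(\alpha+|U_t|^2)^{-\beta/2}-C_\beta|A_t-A'_t|^\beta .
$$
The It\^o formula and the limit $\alpha\to0$ give
$\E[\int_0^\sigma|U_t|^{-\beta}\dd t]\leq C_\beta I$.

\step2 Let $\Phi=q^{1-\gamma}$, where $q(t,x)=\alpha+t+|x|^2/4$. With
$k=(\gamma-1)(2-\gamma)>0$,
$$
(\partial_t+\Delta)\Phi=-(\gamma-1)\Big(2-\frac{\gamma|x|^2}{4q}\Big)q^{-\gamma}\leq-kq^{-\gamma},
\qquad|\nabla\Phi|\leq q^{\frac12-\gamma}.
$$
Write $q_{t,s}=q(t-s,X_t-X'_s)$ and $\Sigma_t=\int_0^tq_{t,s}^{-\gamma}\dd s$. On
$\{s<\sigma\}$, we apply the It\^o formula to $t\mapsto\Phi(t-s,X_t-X'_s)$ between
$s$ and $\sigma$. We take expectations and integrate in $s$. Since $\Phi\geq0$,
$$
k\E\Big[\int_0^\sigma\Sigma_t\dd t\Big]\leq C\E\Big[\int_0^\sigma|U_s|^{-\beta}\dd s\Big]
+\E\Big[\int_0^\sigma|A_t|\int_0^tq_{t,s}^{\frac12-\gamma}\dd s\,\dd t\Big].
$$
For $a>0$, we have
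$q_{t,s}^{1/2-\gamma}\leq\sqrt a\,q_{t,s}^{-\gamma}+(a\vee(t-s))^{1/2-\gamma}$, so
the inner integral is at most $\sqrt a\,\Sigma_t+C_\beta a^{3/2-\gamma}$. Choosing
$\sqrt a=k/(2|A_t|)$, we bound the last integrand by
$\frac k2\Sigma_t+C_\beta|A_t|^\beta$. We absorb the first term, use Step~1 and let
$\alpha\to0$.
\end{proof}

To restart the particle system at a stopping time, we need a slightly larger class
of systems.

\begin{mydef}
Let $B,T>0$. A $B$-system on $[0,T]$, with parameters $N\geq2$, $\lambda\geq0$ and
$\e>0$, is a solution to
$$
\dd X^i_t=\sqrt2\dd W^i_t+A^i_t\dd t,\qquad
A^i_t=h^i_t+\chi G_t[P_\e\mu^{(i)}](X^i_t),\qquad i=1,\dots,N,
$$
where the $h^i$ are bounded progressive processes with $|h^i_t|\leq B/\sqrt t$ on
$(0,T]$. We put
$$
\Aa_t=\frac1N\sum_{i=1}^N|A^i_t|^{3/2}\qquad\text{and}\qquad
\Ss_t=\frac1N\sum_{i=1}^NS_t[P_\e\mu^{(i)}](X^i_t).
$$
\end{mydef}

\begin{proposition}\label{loc}
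There is $\delta=\delta(\chi,\theta)\in(0,1)$ with the two following properties.

\medskip

(a) In Lemma~\ref{field} with $m=\delta$, we have $\chi\|G^1\|_{2,\infty}\leq\kappa/2$.

\medskip

(b) Consider a $B$-system on $[0,T]$, some $r>0$ and a stopping time
$\sigma\leq T$ such that $m_r(P_\e\mu_t)\leq\delta$ for all $t<\sigma$. Then
$\E[\int_0^\sigma(\Aa_t+\Ss_t)\dd t]\leq C(B,T,r)$.
\end{proposition}

\begin{proof}
Point (a) holds for any small $\delta$. For (b), we apply Lemma~\ref{pair} with
$\beta=\frac32$ to $X^i$ and $X^j+z$, integrate against $g_\e(z)\dd z$ and average
over $i\neq j$:
$$
\E\Big[\int_0^\sigma\Ss_t\dd t\Big]\leq C_1\Big(1+T+\E\Big[\int_0^\sigma\Aa_t\dd t\Big]\Big)<\infty .
$$
Since $\mu^{(i)}_t\leq2\mu_t$, Lemma~\ref{field} with $m=2\delta$ gives
$\Aa_t\leq C_2(\sqrt\delta\,\Ss_t+r^{-3/2}+B^{3/2}t^{-3/4})$ for $t<\sigma$. The
constants $C_1$ and $C_2$ depend only on $\chi$ and $\theta$, and it suffices that
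$C_1C_2\sqrt\delta\leq\frac12$.
\end{proof}

This value of $\delta$ is fixed until the end of the paper.

\section{Spreading of approximate solutions}\label{sspread}

The condition $\chi<8\pi$ enters the paper only through the next lemma, by means of
two sharp inequalities. The first one is due to Del Pino-Dolbeault \cite{DD}: for
$f\in H^1(\R^2)$,
\begin{equation}\label{GN}
\pi\int f^6\leq\int|\nabla f|^2\int f^4 .
\end{equation}
The second one is due to Moser \cite{Mo}: there is a universal $C$ such that, for
any bounded open set $\Omega\subset\R^2$ and any nonzero $v\in H^1_0(\Omega)$,
\begin{equation}\label{MT}
\int_\Omega\exp\big(4\pi v^2/\|\nabla v\|_2^2\big)\leq C|\Omega| .
\end{equation}

\begin{lemma}\label{ent}
Let $\chi<8\pi$ and $\Gamma>0$. There is $C_*=C_*(\chi,\theta,\Gamma)$ such that
the following holds for all $\lambda,\e\geq0$. Let $V$ be bounded, let $\rho$ be an
exact solution to $\FP(V)$ on $[0,1]$, and put $h=V-\chi G[P_\e\rho]$. If
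$\int_{1/2}^1\int\rho_t|h_t|^2\dd x\dd t\leq\Gamma$, then
$\int\rho_1\log(1+\rho_1)\leq C_*$.
\end{lemma}

\begin{proof}
In this proof, $Q=P_{\e/2}$ and $c_t=\int_0^tK_{t-s}*Q\rho_s\dd s$, so that
$G[P_\e\rho]=\nabla Qc$. The function $c\geq0$ solves
$\theta\partial_tc=\Delta c-\lambda c+Q\rho$ and vanishes at time $0$. Hence
$c\in H^1(0,1;L^2)\cap L^2(0,1;H^2)$. By \eqref{K},
\begin{equation}\label{cLq}
\|c_t\|_1+\|c_t\|_2+\|c_t\|_3\leq C\qquad\text{for $t\in[0,1]$.}
\end{equation}
We introduce $\xi=\nabla\log(1+\rho)-\chi\nabla Qc$ and the functions of time
\begin{gather*}
\mathcal E=\|\nabla c\|_2^2+\lambda\|c\|_2^2,\qquad
D=\int(1+\rho)|\xi|^2+\chi\theta\|\partial_tc\|_2^2,\\
F=\int\big[(1+\rho)\log(1+\rho)-\rho\big]-\chi\int\rho\,Qc+\frac\chi2\mathcal E .
\end{gather*}

\step1 We have $\partial_t\rho=\nabla\cdot((1+\rho)\xi+\chi\nabla Qc-\rho h)$. By
the regularity of $\rho$ and $c$, the function $F$ is absolutely continuous and
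\begin{equation}\label{dF}
F'=-D-\chi\int\xi\cdot\nabla Qc+\int\rho\,h\cdot\xi
\leq-\frac12D+\frac{\chi^2}2\mathcal E+\frac12\int\rho|h|^2 .
\end{equation}

\step2 We show that, for a.e. $t$,
\begin{equation}\label{coer}
\int\rho^{3/2}\leq C(1+D).
\end{equation}
Let $f=(1+\rho)^{1/4}-1$ and $\phi=(1+\rho)^{1/2}-1$. Then $f^4\leq\rho$,
$\phi^2\leq\rho$, $\nabla\phi=2(1+\rho)^{1/4}\nabla f$ and
$\nabla\phi\cdot\nabla\log(1+\rho)=8|\nabla f|^2$. Since
$-\Delta Qc\leq Q^2\rho-\theta Q\partial_tc$, we get
\begin{align*}
8\|\nabla f\|_2^2&=\int\nabla\phi\cdot\xi-\chi\int\phi\,\Delta Qc\\
&\leq2\|\nabla f\|_2\sqrt D+\chi\|\phi\|_3\|\rho\|_{3/2}+\chi\theta\|\phi\|_2\|\partial_tc\|_2\\
&\leq2\|\nabla f\|_2\sqrt D+\chi\int\rho^{3/2}+C\sqrt D .
\end{align*}
Fix $\alpha>0$ such that $(1+\alpha)\chi<8\pi$. As $f^6\sim\rho^{3/2}$ for large
$\rho$, we have $\rho^{3/2}\leq(1+\alpha)f^6+C\rho$. Since $\int f^4\leq1$,
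\eqref{GN} gives $\int\rho^{3/2}\leq\frac{1+\alpha}\pi\|\nabla f\|_2^2+C$.
Inserting this above, we find $\|\nabla f\|_2^2\leq C(1+D)$, whence \eqref{coer}.

\step3 We bound $F(1)$ from above. By \eqref{cLq}, \eqref{coer} and the Jensen
inequality,
\begin{gather*}
\mathcal E=\int c\,(Q\rho-\theta\partial_tc)\leq C\|\rho\|_{3/2}+C\sqrt D\leq C(1+D)^{2/3},\\
\int\big[(1+\rho)\log(1+\rho)-\rho\big]\leq C\int\rho^{4/3}
\leq C\Big(\int\rho^{3/2}\Big)^{2/3}\leq C(1+D)^{2/3}.
\end{gather*}
Thus $F\leq C(1+D)^{2/3}$, and \eqref{dF} gives, for some $k=k(\chi,\theta)>0$,
$$
F'\leq-kF_+^{3/2}+j,\qquad\text{where}\qquad j=C+\frac12\int\rho|h|^2 .
$$
The function $y(t)=F(t)-\int_{1/2}^tj(s)\dd s$ satisfies $y'\leq-ky_+^{3/2}$ on
$[\frac12,1]$. Hence $y(1)\leq16/k^2$, whatever the value of $y(\frac12)$, and
$F(1)\leq C+\Gamma$.

\step4 We bound $F(1)$ from below. The function $Qc_1$ is Lipschitz continuous and
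integrable, so $\Omega=\{Qc_1>1\}$ is open and bounded, and $|\Omega|\leq C$ by
\eqref{cLq}. Put $v=(Qc_1-1)_+\in H^1_0(\Omega)$ and
$\psi=8\pi v-4\pi\|\nabla v\|_2^2$. If $\Omega$ is not empty,
$\psi\leq4\pi v^2/\|\nabla v\|_2^2$, so that $\int_\Omega e^\psi\leq C$ by
\eqref{MT}. Integrating $\rho_1\psi\leq\rho_1\log(1+\rho_1)+e^\psi$ over $\Omega$,
we obtain
$$
8\pi\int\rho_1Qc_1\leq8\pi+8\pi\int_\Omega\rho_1v
\leq\int\rho_1\log(1+\rho_1)+4\pi\|\nabla c_1\|_2^2+C .
$$
Therefore $F(1)\geq(1-\frac\chi{8\pi})\int\rho_1\log(1+\rho_1)-C$, and Step~3
concludes.
\end{proof}

We transfer this bound to approximate solutions. It is essential that the constant
$a$ below does not depend on $r_0$.

\begin{proposition}\label{spread}
Let $\chi<8\pi$, $B>0$ and $\delta'>0$. There is $a=a(B,\delta')>0$ and, for all
$0<\eta\leq T$ and $r_0>0$, there is $\zeta=\zeta(B,\delta',\eta,T,r_0)>0$, such
that the following holds for all $\lambda,\e\geq0$ and $\sigma\in[\eta,T]$. If $u$
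solves $\FP(V)$ on $[0,\sigma]$ with error $\zeta$, and if
$$
V=h+\chi G[P_\e u],\qquad\|h_t\|_\infty\leq\frac B{\sqrt t},\qquad
m_{r_0}(P_\e u_t)\leq\delta\quad\text{for all $t<\sigma$},
$$
then $m_{a\sqrt\sigma}(u_\sigma)\leq\delta'$.
\end{proposition}

\begin{proof}
By \eqref{scal} with $r=\sqrt{\sigma/2}$, we may assume that $\sigma=2$. This
scaling preserves $B$, multiplies the error by at most a constant depending on
$\eta$ and $T$, and allows us to replace $r_0$ by $r_0\sqrt{2/T}$. We denote by
$C'$ the constants that may depend on $B$ and $r_0$.

\step1 On $[1,2]$, the field $V$ is bounded, because $u$ is. By Lemma~\ref{field}
and Proposition~\ref{loc}-(a), it satisfies the assumptions of Lemma~\ref{lin} with
$L=B+C/r_0$. Let $\bar u$ be the exact solution with $\bar u_1=u_1$, and let
$w=u-\bar u$. By Lemma~\ref{lin} and \eqref{interp},
\begin{equation}\label{wsmall}
\int_1^2\big(\|w_t\|_{3,1}+\|w_t\|_{3/2}^2\big)\dd t\leq C'\zeta,\qquad
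\sup_{t\in[3/2,2]}\|\bar u_t\|_2\leq C' .
\end{equation}

\step2 For $t\in[1,2]$, we write
$V_t=\chi\int_1^t\nabla K_{t-s}*P_\e\bar u_s\dd s+h'_t+h''_t$, where
$$
h'_t=h_t+\chi\int_0^1\nabla K_{t-s}*P_\e u_s\dd s,\qquad
h''_t=\chi\int_1^t\nabla K_{t-s}*P_\e w_s\dd s .
$$
By \eqref{K}, $|h'_t|\leq B+C$ for $t\geq\frac32$, and
$\|h''_t\|_4\leq C\int_1^t(t-s)^{-11/12}\|w_s\|_{3/2}\dd s$. Hence
$\int_1^2\|h''_t\|_4^2\dd t\leq C'\zeta$ and
$$
\int_{3/2}^2\int\bar u_t|h'_t+h''_t|^2\dd x\dd t
\leq(B+C)^2+2\int_{3/2}^2\|\bar u_t\|_2\|h''_t\|_4^2\dd t\leq(B+C)^2+C'\zeta .
$$
If $C'\zeta\leq1$, Lemma~\ref{ent} applies to $(\bar u_{1+t})_{t\in[0,1]}$ with
$\Gamma=(B+C)^2+1$, which does not depend on $r_0$. Splitting $\bar u_2$ at the
level $1/a$, we deduce that
$$
m_{a\sqrt2}(\bar u_2)\leq8\pi a+\frac{C_*}{\log(1+1/a)}\leq\frac{\delta'}2
$$
for some $a=a(B,\delta')>0$.

\step3 Finally, $w_2=-\Bb_1[wV^1+wV^2+R]_2+Z_2$, where $R$ and $Z$ are the error
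terms of $u$ on $[1,2]$. Therefore
$$
\|P_{2a^2}w_2\|_\infty\leq C_a\int_1^2\big(\|w_tV^1_t\|_{6/5}+\|w_tV^2_t\|_3+\|R_t\|_{6/5}\big)\dd t
+\|Z_2\|_\infty\leq C_aC'\zeta
$$
by \eqref{wsmall}. For $\zeta$ small enough, this gives $m_{a\sqrt2}(u_2)\leq\delta'$.
\end{proof}

\section{Main computation}\label{smain}

The function $\Lambda(t)=\chi\|\nabla b_t\|_\infty+t^{-1/2}$ is nonincreasing. This
section is devoted to the following estimate.

\begin{proposition}\label{mc}
Let $\chi<8\pi$. There are $N_0$ and $C$, depending only on $\chi$ and $\theta$,
such that for all $N\geq N_0$, $\e>0$, $\beta\in(1,\frac32]$ and $T>0$, and for any
initial condition, the solution to \eqref{PSe} satisfies
$$
\frac1N\sum_{i=1}^N\E\Big[\int_0^T|A^i_t|^\beta\dd t\Big]\leq C\int_0^T\Lambda(t)^\beta\dd t .
$$
\end{proposition}

We first work at one scale.

\begin{proposition}\label{one}
Let $\chi<8\pi$ and $B>0$. There are $T_0\geq1$, $r_0\in(0,1]$, $N_0$ and $C$,
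depending only on $\chi$, $\theta$ and $B$, with the following property. For any
$B$-system on $[0,T_0]$ such that $N\geq N_0$ and $m_1(P_\e\mu_0)\leq\delta/2$
a.s., the stopping time $\sigma=T_0\wedge\inf\{t:m_{r_0}(P_\e\mu_t)\geq\delta\}$
satisfies
$$
\E\Big[\int_0^\sigma\Aa_t\dd t\Big]\leq C\qquad\text{and}\qquad
\PP\Big(\sigma=T_0,\ m_{16}(P_\e\mu_{T_0})\leq\frac\delta2\Big)\geq\frac12 .
$$
\end{proposition}

\begin{proof}
The constants are chosen in the order $\eta$, $a$, $(r_0,T_0)$, $\zeta$, $\ell$, $N_0$.

\step1 Let $\sigma_1=1\wedge\inf\{t:m_1(P_\e\mu_t)\geq\delta\}$ and $\eta\in(0,1)$.
The function $4\pi g_{1+\e}$ is $1$-Lipschitz, so
$\frac1N\sum_i|X^i_{\sigma_1}-X^i_0|\geq\delta/2$ on $\{\sigma_1\leq\eta\}$. By the
H\"older inequality and Proposition~\ref{loc} with $r=T=1$,
$$
\frac\delta2\,\PP(\sigma_1\leq\eta)\leq2\sqrt\eta
+\eta^{1/3}\Big(\E\Big[\int_0^{\sigma_1}\Aa_t\dd t\Big]\Big)^{2/3}\leq C(B)\eta^{1/3}.
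$$
We fix $\eta$ such that $\PP(\sigma_1\leq\eta)\leq\frac14$. With the notation of
Proposition~\ref{spread}, we then set
$$
a=a(B,\delta/4),\quad r_0=1\wedge(a\sqrt\eta),\quad T_0=1\vee(16/a)^2,\quad
\zeta=\zeta(B,\delta/4,\eta,T_0,r_0).
$$
Since $\sigma\geq\sigma_1$, and by Proposition~\ref{loc} again,
\begin{equation}\label{st1}
\PP(\sigma\geq\eta)\geq\frac34\qquad\text{and}\qquad
\E\Big[\int_0^\sigma(\Aa_t+\Ss_t)\dd t\Big]\leq C .
\end{equation}

\step2 For $\ell\in(0,r_0^2]$, let $u_t=P_\ell\mu_t$. By the It\^o formula,
$\dd u_t=(\Delta u_t-\nabla\cdot J_t)\dd t+\dd M_t$, with
$$
J_t=\frac1N\sum_iA^i_t\,g_\ell(\cdot-X^i_t),\qquad
M_t=-\frac{\sqrt2}N\sum_i\int_0^t\nabla g_\ell(\cdot-X^i_s)\cdot\dd W^i_s .
$$
Hence $u_t=P_tu_0-\Bb_0[J]_t+Z_t$, where $Z_t=M_t+\int_0^tP_{t-s}\Delta M_s\dd s$.
The $W^i$ being independent, the Doob inequality in $H^4(\R^2)$ gives
\begin{equation}\label{noise}
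\E\Big[\sup_{t\leq T_0}\|Z_t\|_{H^2}\Big]\leq C\E\Big[\sup_{t\leq T_0}\|M_t\|_{H^4}\Big]
\leq\frac{C\|\nabla g_\ell\|_{H^4}}{\sqrt N}.
\end{equation}
Next, $J=uV+R$, where $V=h+\chi G[P_\e u]$ and
\begin{gather*}
h_t=\frac1{Nu_t}\sum_ih^i_t\,g_\ell(\cdot-X^i_t),\\
R_t=\frac\chi N\sum_ig_\ell(\cdot-X^i_t)
\Big(G_t[P_\e\mu^{(i)}](X^i_t)-G_t[P_\ell P_\e\mu](\cdot)\Big).
\end{gather*}
We have $\|h_t\|_\infty\leq B/\sqrt t$, as $h_t(x)$ is a convex combination of the
$h^i_t$. Since $\mu_s-\mu^{(i)}_s$ has total variation at most $2/N$, \eqref{K}
shows that, for any $\e\geq0$,
\begin{equation}\label{self}
\big\|G_t[P_\ell P_\e\mu]-G_t[P_\ell P_\e\mu^{(i)}]\big\|_\infty\leq\frac C{N\sqrt\ell}.
\end{equation}
Together with \eqref{comm2} for $\nu=P_\e\mu^{(i)}$, this yields
\begin{equation}\label{flux}
\|R_t\|_{6/5,1}\leq C\ell^{1/12}\Ss_t+C\ell^{-2/3}N^{-1}.
\end{equation}
By \eqref{st1}, \eqref{noise} and \eqref{flux}, we can fix $\ell$, and then $N_0$,
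such that for $N\geq N_0$,
$$
\E\Big[\int_0^\sigma\|R_t\|_{6/5,1}\dd t+\sup_{t\leq T_0}\|Z_t\|_{H^2}\Big]\leq\frac\zeta4 .
$$

\step3 With probability at least $\frac12$, we thus have $\sigma\geq\eta$ and $u$
solves $\FP(V)$ on $[0,\sigma]$ with error $\zeta$. By (m2),
$m_{r_0}(P_\e u_t)\leq\delta$ for $t<\sigma$. On this event,
Proposition~\ref{spread} gives $m_{a\sqrt\sigma}(u_\sigma)\leq\delta/4$. As
$\ell\leq r_0^2\leq a^2\sigma$, it follows from (m2) that
$$
m_{a\sqrt\sigma}(P_\e\mu_\sigma)\leq m_{a\sqrt\sigma}(\mu_\sigma)\leq\delta/2 .
$$
In particular $m_{r_0}(P_\e\mu_\sigma)<\delta$, which forces $\sigma=T_0$. It
remains to recall that $a\sqrt{T_0}\geq16$.
\end{proof}

We now sum over the scales.

\begin{proof}[Proof of Proposition~\ref{mc}]
By \eqref{K}, there is $B_0=B_0(\chi,\theta)$ such that
$\chi\int_t^\infty\|\nabla K_v\|_\infty\dd v\leq B_0/\sqrt t$ for all $t>0$. We
take $T_0$, $r_0$ and $N_0$ from Proposition~\ref{one} with $B=B_0+1$. We fix $s>0$
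and put
$$
L=\Lambda(s),\qquad s'=s+L^{-2},\qquad\bar r=\frac1{L\sqrt{T_0}},\qquad
\mathcal R=\{16^{-n}\bar r:n\geq0\}.
$$
We still write $\Aa_t=\frac1N\sum_i|A^i_t|^{3/2}$.

\step1 Let $\tau\geq s$ be a bounded stopping time and let $r\in\mathcal R$. We
claim that $\tilde X^i_t=r^{-1}X^i_{\tau+r^2t}$ is a $B$-system on $[0,T_0]$, with
parameters $N$, $r^2\lambda$ and $\e/r^2$, in the filtration
$(\Ff_{\tau+r^2t})_{t\geq0}$ and conditionally on any non-negligible event of
$\Ff_\tau$. By \eqref{scal}, it solves the required equation with
$$
h^i_t=r\chi\Big(\nabla b_{\tau+r^2t+\e}+\int_0^\tau\nabla K_{\tau+r^2t-v}*P_\e\mu^{(i)}_v\dd v\Big)(X^i_{\tau+r^2t}).
$$
This process is bounded because $\e>0$, and
$|h^i_t|\leq rL+B_0/\sqrt t\leq B/\sqrt t$ for $t\leq T_0$.

\step2 We define stopping times by $\tau_0=s$ and the following rule. If
$\tau_k\geq s'$, then $\tau_{k+1}=\tau_k$. Otherwise, $\varrho_k$ is the largest
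$r\in\mathcal R$ such that $m_r(P_\e\mu_{\tau_k})\leq\delta/2$, and
$$
\tau_{k+1}=(\tau_k+T_0\varrho_k^2)\wedge\inf\{t\geq\tau_k:m_{r_0\varrho_k}(P_\e\mu_t)\geq\delta\}.
$$
By (m2), $\varrho_k$ exists and is bounded from below by a positive deterministic
number, which depends on $\e$. We set
$$
Y_k=\sqrt{\varrho_k}\quad\text{if $\tau_k<s'$},\qquad
Y_k=4\sqrt{\bar r}\quad\text{if $\tau_k\geq s'$}.
$$
We say that the $k$-th attempt succeeds if $\tau_{k+1}=\tau_k+T_0\varrho_k^2$ and
$m_{16\varrho_k}(P_\e\mu_{\tau_{k+1}})\leq\delta/2$. In this case
$Y_{k+1}\geq4Y_k$. This is clear if $\tau_{k+1}\geq s'$. If $\tau_{k+1}<s'$, then
$\varrho_k<\bar r$ because $T_0\bar r^2=s'-s$, so that $16\varrho_k\in\mathcal R$
and $\varrho_{k+1}\geq16\varrho_k$.

By Step~1, we may apply Proposition~\ref{one} conditionally on each of the events
$\{\tau_k<s',\varrho_k=r\}$, for $r\in\mathcal R$. The attempt succeeds with
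conditional probability at least $\frac12$, and going back to the original
variables multiplies $\int\Aa_t\dd t$ by $r^2r^{-3/2}=\sqrt r$. With
$y_k=\E[Y_k{\bf 1}_{\{\tau_k<s'\}}]$, we obtain
$$
\E[Y_{k+1}]-\E[Y_k]\geq y_k\qquad\text{and}\qquad
\E\Big[\int_{\tau_k}^{\tau_{k+1}}\Aa_t\dd t\Big]\leq Cy_k .
$$
The first inequality gives $\sum_ky_k\leq4\sqrt{\bar r}$. As $Y_k$ is bounded from
below, a.s. $\tau_k\geq s'$ for some $k$. The second inequality then gives
\begin{equation}\label{block}
\E\Big[\int_s^{s+L^{-2}}\Aa_t\dd t\Big]\leq C\sqrt{\bar r}\leq CL^{-1/2}.
\end{equation}

\step3 We only used that $\chi\|\nabla b_t\|_\infty\leq L$ for $t\geq s$, so
\eqref{block} holds, with the same $L$, on any interval of length $L^{-2}$
contained in $[s,\infty)$. Since $sL^2\geq1$, at most $2sL^2$ such intervals cover
$[s,2s]$, whence $\E[\int_s^{2s}\Aa_t\dd t]\leq Cs\Lambda(s)^{3/2}$. By the Jensen
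inequality,
$$
\frac1N\sum_i\E\Big[\int_s^{2s}|A^i_t|^\beta\dd t\Big]\leq Cs\Lambda(s)^\beta
\leq2C\int_{s/2}^s\Lambda(t)^\beta\dd t .
$$
We conclude by summing over $s=2^{-n}T$, for $n\geq1$.
\end{proof}

\section{Tightness and existence of the particle system}\label{sex}

Given Proposition~\ref{mc}, the limits $\e\to0$ and $N\to\infty$ are taken along
the lines of \cite{FJ,FT}. From now on, constants may also depend on $c_0$, $\beta$
and $T$. In this section and the next one, $\chi<8\pi$, $\gamma=1+\frac\beta2$, and
$\beta\in(1,\frac32]$ is any exponent such that
$\int_0^1\Lambda(t)^\beta\dd t<\infty$. Since
\begin{equation}\label{estb}
\|\nabla b_t\|_\infty\leq Ct^{-\frac12-\frac1p}\|c_0\|_p\qquad\text{and}\qquad
\|\nabla b_t\|_\infty\leq Ct^{-\frac12}\|\nabla c_0\|_2,
\end{equation}
this allows all the exponents of Theorem~\ref{main}-(i), and also $\beta=\frac32$
when $\nabla c_0\in L^2$.

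\begin{proof}[Proof of Theorem~\ref{main}-(i)]
Let $X^{N,\e}=(X^{i,N,\e})_{i\leq N}$ solve \eqref{PSe}, with $N\geq N_0$.

\step1 By Proposition~\ref{mc} and exchangeability,
$\E[\int_0^T|A^1_t|^\beta\dd t]\leq C$. By Lemma~\ref{pair}, \eqref{bounds} holds
for $X^{N,\e}$, uniformly in $\e$. Moreover, for $s<t\leq T$,
$$
\Big|\int_s^tA^1_v\dd v\Big|\leq(t-s)^{1-\frac1\beta}\Big(\int_0^T|A^1_v|^\beta\dd v\Big)^{\frac1\beta}.
$$
By the Ascoli theorem, the family $(X^{1,N,\e}-X^{1,N,\e}_0)_{N\geq N_0,\e>0}$ is
tight in $C([0,\infty),\R^2)$.

\step2 For $N$ fixed, $(X^{N,\e},W)$ thus converges in law to some $(X^N,\tilde W)$
along a sequence $\e\to0$. The family $X^N$ is exchangeable and has the right
initial law. The independence between the future increments of $W$ and the past of
$(X^{N,\e},W)$ passes to the limit, so $\tilde W$ is a Brownian motion in the
filtration of $(X^N,\tilde W)$. The Fatou lemma gives \eqref{bounds}, for all the
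exponents $\beta$ above. By \eqref{K}, this implies the integrability required in
Definition~\ref{defPS}.

\step3 Fix $i$ and $t$. For $\ell\geq0$, let $\Theta_\ell(X,W)$ be the difference
between the two sides of \eqref{PS}, with $G_s[P_\ell\mu^{(i)}]$ in place of
$G_s[\mu^{(i)}]$. For $\ell>0$, it is a continuous function of the paths. By
\eqref{comm1} with $z'=0$ and Step~1,
$$
\E|\Theta_\ell(X^{N,\e},W)|\leq C\big(\ell^{\gamma-\frac32}+\e^{\gamma-\frac32}\big)
+\chi\int_0^t\|\nabla b_{s+\e}-\nabla b_s\|_\infty\dd s ,
$$
and the last term tends to $0$ with $\e$ by dominated convergence. Hence
$\E|\Theta_\ell(X^N,\tilde W)|\leq C\ell^{\gamma-3/2}$. By \eqref{comm1} and
\eqref{bounds}, the same bound holds for
$\E|(\Theta_\ell-\Theta_0)(X^N,\tilde W)|$. Letting $\ell\to0$, we get
$\Theta_0(X^N,\tilde W)=0$ a.s. By continuity in $t$, this proves \eqref{PS}.
\end{proof}

\section{Convergence}\label{sconv}

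\begin{proof}[Proof of Theorem~\ref{main}-(ii)]
The law of $X^{1,N}_0$ is $\E[\mu^N_0]$, which tends to $\rho_0$. By Step~1 of the
previous proof, $(X^{1,N})_{N\geq N_0}$ is tight. For exchangeable systems, this is
equivalent to the tightness of $(\mu^N)_{N\geq N_0}$, see Sznitman
\cite[Proposition~2.2]{Sz}. Let $\mu$ be the limit in law of a subsequence. Then
$\mu_0=\rho_0$ a.s.

\step1 For a law $\Q$ on the path space, put
$I(\Q)=\int_0^T\int S^\gamma_t[\Q]\dd\Q_t\dd t$. Define $I_k(\Q)$ in the same way,
with the kernel $(t-s+|x-y|^2)^{-\gamma}$ truncated at the level $k$. The
functional $I_k$ is bounded and continuous. Separating the diagonal terms and using
\eqref{bounds}, we find $\E[I_k(\mu^N)]\leq C+kT^2/N$. Letting $N\to\infty$ and
then $k\to\infty$, we get
\begin{equation}\label{limS}
\E[I(\mu)]\leq C .
\end{equation}
By \eqref{K}, the marginals of $\mu$ a.s. satisfy \eqref{integ}.

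\step2 Fix $s<t\leq T$, $\varphi\in C^2_c(\R^2)$ and a bounded continuous function
$\Phi$ of the path up to time $s$. For $\ell\geq0$, put
$$
\Psi_\ell(\Q)=\int\Phi(w)\Big[\varphi(w_t)-\varphi(w_s)-\int_s^t\!\Big(\Delta\varphi
+\chi\nabla\varphi\cdot(\nabla b_v+G_v[P_\ell\Q])\Big)(w_v)\dd v\Big]\Q(\dd w).
$$
For $\ell>0$, this functional is bounded and continuous. By the It\^o formula,
$\Psi_\ell(\mu^N)$ equals
$$
\frac1N\sum_i\Phi(X^{i,N})\int_s^t\nabla\varphi(X^{i,N}_v)\cdot\Big(\sqrt2\,\dd W^i_v
+\chi\big(G_v[\mu^{(i)}]-G_v[P_\ell\mu^N]\big)(X^{i,N}_v)\dd v\Big).
$$
The stochastic integrals are orthogonal. Using also \eqref{self}, \eqref{comm1} and
\eqref{bounds}, we obtain
$$
\E|\Psi_\ell(\mu^N)|\leq C\big(N^{-1/2}+N^{-1}\ell^{-1/2}+\ell^{\gamma-\frac32}\big),
$$
whence $\E|\Psi_\ell(\mu)|\leq C\ell^{\gamma-3/2}$. On the other hand,
$|\Psi_\ell(\mu)-\Psi_0(\mu)|\leq C\ell^{\gamma-3/2}I(\mu)$ by \eqref{comm1}. Thus
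$\Psi_0(\mu)=0$ a.s. Countably many choices of $(s,t,\varphi,\Phi)$ suffice to
conclude that $\mu$ a.s. solves $\MP$.
\end{proof}

\section{Uniqueness and conclusion}\label{suniq}

In this section $\nabla c_0\in L^2$, so that
$\chi\|\nabla b_t\|_\infty\leq B/\sqrt t$ for some $B$, by \eqref{estb}. Let $\rho$
be an admissible solution on $[0,T]$ and let $u^\ell=P_\ell\rho$. We test the
equation against translates of $g_\ell$ and write the flux as $u^\ell V^\ell+R^\ell$,
where
\begin{gather*}
V^\ell=h^\ell+\chi G[u^\ell],\qquad h^\ell_t=\chi P_\ell(\rho_t\nabla b_t)/u^\ell_t,\\
R^\ell_t=\chi\int g_\ell(\cdot-x)\big(G_t[\rho](x)-G_t[u^\ell](\cdot)\big)\rho_t(\dd x).
\end{gather*}
Then $\|h^\ell_t\|_\infty\leq B/\sqrt t$ and, by \eqref{comm2} and admissibility,
\begin{equation}\label{moll}
\text{$u^\ell$ solves $\FP(V^\ell)$ on $[0,T]$ with an error $O(\ell^{1/12})$.}
\end{equation}

We first show that $\rho$ is regular as long as it has no atom, and slightly longer.

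\begin{lemma}\label{reg}
Let $\chi>0$, let $\rho$ be admissible on $[0,T]$ and let $t_*\in[0,T]$ be such that
$\rho_t$ has no atom for any $t\leq t_*$. There is $T'\in[t_*,T]$, with $T'>t_*$ if
$t_*<T$, such that
$$
\sup_{t\in(0,T']}t^{2/3}\|\rho_t\|_{3,\infty}<\infty\qquad\text{and}\qquad
\lim_{t\to0}t^{2/3}\|\rho_t\|_{3,\infty}=0 .
$$
Moreover, $V=\chi(\nabla b+G[\rho])$ is bounded on $[s,T']\times\R^2$ for each $s>0$.
\end{lemma}

\begin{proof}
By (m3), there is $r>0$ such that $m_r(\rho_t)\leq\delta/2$ on $[0,t_*]$. By
continuity, $m_r(\rho_t)\leq\delta$ on $[0,T']$ for some $T'$ as in the statement.

\step1 Fix $s\in(0,T')$. By (m2), Lemma~\ref{field} and Proposition~\ref{loc}-(a),
Lemma~\ref{lin} applies to $u^\ell$ on $[s,T']$, with $L=B/\sqrt s+C/r$. In view of
\eqref{moll}, $u^\ell$ is the sum of a function that tends to $0$ in
$L^1(s,T';L^{3,1})$ as $\ell\to0$, and of a function whose $L^{3,\infty}$ norm at
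time $t$ is at most $C_{s,r}(t-s)^{-2/3}$. The balls of $L^{3,\infty}$ are closed
under weak convergence of measures. Hence
$\|\rho_t\|_{3,\infty}\leq C_{s,r}(t-s)^{-2/3}$ for a.e. $t\in(s,T']$, and then for
all such $t$ by continuity.

Thus $\|\rho_t\|_{3,\infty}$ is locally bounded on $(0,T']$. Since
$\|\nabla P_vf\|_\infty\leq Cv^{-5/6}\|f\|_{3,\infty}$, splitting the integral
$G_t[\rho]$ at $t/2$ shows that $\|V_t\|_\infty$ is locally bounded on $(0,T']$. So
is $\|\rho_t\|_\infty$, because $\rho_t=P_{t/2}\rho_{t/2}-\Bb_{t/2}[\rho V]_t$.

\step2 For each $s>0$, $\rho$ is therefore an exact solution to $\FP(V)$ on
$[s,T']$. We write $\nabla c_0$ as the sum of a bounded function and of a function
with small $L^2$ norm. By Lemma~\ref{field} and Proposition~\ref{loc}-(a), $V$ then
satisfies the assumptions of Lemma~\ref{lin} with some $L$ that does not depend on
$s$. Letting $s\to0$ in the second estimate of that lemma, we get
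$t^{2/3}\|\rho_t\|_{3,\infty}\leq C(m_{\sqrt t}(\rho_0))^{2/3}$, and we conclude
with (m3).
\end{proof}

\begin{proposition}\label{uniq}
Let $\rho$ be admissible on $[0,T]$, and assume that $\rho_0$ has no atom.

\medskip

(a) If $\chi<8\pi$, then $\rho_t$ has no atom for any $t\leq T$.

\medskip

(b) Let $\chi>0$ be arbitrary. If $\rho_t$ has no atom for any $t\leq T$, then every
admissible solution $\rho'$ on $[0,T]$ with $\rho'_0=\rho_0$ is equal to $\rho$.
\end{proposition}

\begin{proof}
(a) Let $t_*$ be the supremum of the $t\in[0,T]$ such that $\rho_s$ has no atom for
any $s\leq t$. By Lemma~\ref{reg}, it suffices to show that $\rho_{t_*}$ has no
atom, and we may assume that $t_*>0$. Fix $\delta'>0$ and let $a=a(B,\delta')$ be
given by Proposition~\ref{spread}. For $\sigma\in(0,t_*)$, (m3) provides $r_0>0$
such that $m_{r_0}(\rho_t)\leq\delta$ on $[0,\sigma]$. By \eqref{moll} and
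Proposition~\ref{spread} with $\e=0$, we have
$m_{a\sqrt\sigma}(u^\ell_\sigma)\leq\delta'$ for all small $\ell$. We let $\ell\to0$
and then $\sigma\uparrow t_*$. Since $a$ does not depend on $r_0$, we find
$m_{a\sqrt{t_*/2}}(\rho_{t_*})\leq\delta'$. So the atoms of $\rho_{t_*}$ have mass
at most $\delta'$, which is arbitrary.

\medskip

(b) Let $[0,t_*]$ be the largest interval on which $w=\rho-\rho'$ vanishes, and
suppose that $t_*<T$. Lemma~\ref{reg} applies to both solutions, with a common
$T'>t_*$. By \eqref{K}, for any family $f$,
$$
\|G_t[f]\|_4\leq C\int_0^t(t-s)^{-11/12}\|f_s\|_{3/2}\dd s
\leq Ct^{-1/4}\sup_{s\leq t}s^{1/3}\|f_s\|_{3/2}.
$$
Moreover $t^{1/4}\|\nabla b_t\|_4$ is bounded and tends to $0$ with $t$, because
$\nabla c_0\in L^2$. Using \eqref{interp} and Lemma~\ref{reg}, we see that
$$
n(t)=\sup_{0<s\leq t}s^{1/3}\|w_s\|_{3/2}\qquad\text{and}\qquad
k(t)=t^{1/4}\|\nabla b_t+G_t[\rho]\|_4+t^{1/3}\|\rho'_t\|_{3/2}
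$$
are bounded on $(0,T']$, and that $k(t)\to0$ as $t\to0$. Now
$$
w=-\chi\,\Bb_0\big[w(\nabla b+G[\rho])+\rho'G[w]\big].
$$
At time $s$, the bracket has $L^{12/11}$ norm at most $Cs^{-7/12}k(s)n(s)$, and
$\nabla P_v$ maps $L^{12/11}$ to $L^{3/2}$ with norm $Cv^{-3/4}$. For
$t\in(t_*,T']$, this gives
$$
t^{1/3}\|w_t\|_{3/2}\leq Cn(t)\,t^{1/3}\int_{t_*}^t(t-s)^{-3/4}s^{-7/12}k(s)\dd s .
$$
The factor of $n(t)$ tends to $0$ as $t\downarrow t_*$. This is clear if $t_*>0$,
and if $t_*=0$ the factor is at most $C\sup_{s\leq t}k(s)$. Hence $n(t)=0$ for some
$t>t_*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}-(iii)]
Since $\nabla c_0\in L^2$, \eqref{limS} holds with $\gamma=\frac74$. Each limit
point of $\mu^N$ is thus a.s. a solution to $\MP$ whose marginals form an admissible
solution. In particular, an admissible solution $\rho$ exists, and it is unique by
Proposition~\ref{uniq}.

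Let $\Q$ solve $\MP$ with marginals $\rho$. By Proposition~\ref{uniq}-(a) and
Lemma~\ref{reg}, the drift $\chi(\nabla b+G[\rho])$ is bounded on $[s,T]\times\R^2$
for all $0<s<T$. The martingale problem for the Laplacian with a bounded measurable
drift is well-posed, see Stroock-Varadhan \cite[Chapter~6]{SV}. So $\rho$ determines
the law of $(w_t)_{t\geq s}$ under $\Q$ for each $s>0$, and thus determines $\Q$ by
continuity of the paths. The tight sequence $\mu^N$ has the deterministic law $\Q$
as its only limit point, so it tends to $\Q$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{super}]
By (m3), there is $r>0$ such that $m_r(\rho_t)\leq\delta/2$ on $[0,T]$. Let
$\sigma_N=T\wedge\inf\{t:m_r(\mu^N_t)\geq\delta\}$, which is a symmetric function of
the particles. The system \eqref{PSe} is a $B$-system on $[0,T]$. By (m2),
Proposition~\ref{loc}, Lemma~\ref{pair} and exchangeability,
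\begin{equation}\label{stopped}
\sup_{N\geq2}\E\Big[\int_0^{\sigma_N}\Big(|A^1_t|^{3/2}
+\int_0^t\frac{\dd s}{(t-s+|X^1_t-X^2_s|^2)^{7/4}}\Big)\dd t\Big]<\infty .
\end{equation}
Let $\hat\mu^N$ be the empirical measure of the paths stopped at $\sigma_N$. As in
Sections~\ref{sex} and~\ref{sconv}, \eqref{stopped} implies that
$(\sigma_N,\hat\mu^N)$ is tight. Let $(\sigma,\hat\mu)$ be a limit point.

We repeat the two steps of Section~\ref{sconv} with $\gamma=\frac74$, $s=0$ and
$\Phi=1$, replacing $T$ by $\sigma$ in $I$ and $I_k$, and $t$ by $t\wedge\sigma$ in
$\Psi_\ell$. The functionals $I_k$ and $\Psi_\ell$, for $\ell>0$, are bounded and
jointly continuous in $(\sigma,\Q)$, and \eqref{stopped} replaces \eqref{bounds}.
The smoothing adds to $\E|\Psi_\ell|$ at most
$C\e_N^{1/4}+C\int_0^T\|\nabla b_{v+\e_N}-\nabla b_v\|_\infty\dd v$, which tends to
$0$. Hence $(\hat\mu_t)_{t\leq\sigma}$ is a.s. an admissible solution on
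$[0,\sigma]$ issued from $\rho_0$. By Proposition~\ref{uniq}-(b), it coincides there
with $\rho$.

Consequently $\sup_{t\leq\sigma_N}d(\mu^N_t,\rho_t)\to0$ in probability. On
$\{\sigma_N<T\}$, we have $m_r(\mu^N_{\sigma_N})-m_r(\rho_{\sigma_N})\geq\delta/2$.
By (m1), $\PP(\sigma_N<T)\to0$, which ends the proof.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lin}}\label{app}

{\it Step 1.} Let $(q_1,q_2)$ be $(\frac65,3)$ or $(\frac32,6)$, so that
$\frac1{q_1}=\frac12+\frac1{q_2}$ and $q_2>2$. We check that
\begin{equation}\label{yam}
\int_0^\infty\|\nabla P_tf\|_{q_2,1}\dd t\leq C\|f\|_{q_1,1}.
\end{equation}
If $f$ is the indicator function of a set of measure $\omega$, the Minkowski
inequality gives
$$
\|\nabla P_tf\|_{q_2,1}\leq C\min\big\{t^{-\frac12}\omega^{\frac1{q_2}},\,
t^{-\frac32+\frac1{q_2}}\omega\big\}.
$$
Splitting the integral at $t=\omega$, we find $C\omega^{1/q_1}$. The general case
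follows by writing $f_\pm=\int_0^\infty{\bf 1}_{\{f_\pm>a\}}\dd a$.

\step2 For $k>0$, consider the two norms
$$
\|w\|_{\mathcal X}=\int_s^Te^{-kt}\|w_t\|_{3,1}\dd t,\qquad
\|w\|_{\mathcal Y}=\sup_{t\in[s,T]}e^{-kt}\|w_t\|_{3,\infty}.
$$
The weight is nonincreasing. Hence \eqref{yam} with $(\frac65,3)$ and the Fubini
theorem give
$$
\|\Bb_s[F]\|_{\mathcal X}\leq C\int_s^Te^{-kt}\|F_t\|_{6/5,1}\dd t .
$$
For $\phi\in L^{3/2,1}$, we have
$|\int\phi\,\Bb_s[F]_t|\leq C\int_s^t\|F_v\|_{6/5,\infty}\|\nabla P_{t-v}\phi\|_{6,1}\dd v$.
By duality and \eqref{yam} with $(\frac32,6)$,
$$
\|\Bb_s[F]\|_{\mathcal Y}\leq C\sup_{t\in[s,T]}e^{-kt}\|F_t\|_{6/5,\infty}.
$$
We apply these two bounds to $F=wV^1$. For $F=wV^2$, we use that $\nabla P_t$ has
norm at most $Ct^{-1/2}$ on $L^{3,1}$ and on $L^{3,\infty}$. For both norms, and
with a universal $C$, we obtain
$$
\|\Bb_s[wV]\|\leq C(\kappa+Lk^{-1/2})\|w\|\leq\tfrac12\|w\|,
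$$
once we have chosen $\kappa=1/(4C)$ and $k=1+(4CL)^2$. Consequently, for both
norms, and on any subinterval of $[s,T]$ as well,
\begin{equation}\label{abs}
w=f-\Bb_s[wV]\ \text{ and }\ \|w\|<\infty\quad\Longrightarrow\quad\|w\|\leq2\|f\| .
\end{equation}

\step3 The functions $u$ and $\bar u$ are bounded in $L^1\cap L^\infty$, so their
norms are finite. The first estimate of the lemma is \eqref{abs} in $\mathcal X$,
with $w=u-\bar u$ and $f=Z-\Bb_s[R]$.

For the second one, fix $t\in(s,T]$ and put $m=m_{\sqrt{t-s}}(u_s)$. By
\eqref{interp}, $\|P_vu_s\|_{3,1}\leq C(m/v)^{2/3}$ for $v\leq t-s$. Thus
\eqref{abs} in $\mathcal X$, on $[s,t]$, gives
$$
\int_s^t\|\bar u_v\|_{3,1}\dd v\leq Ce^{kT}m^{2/3}(t-s)^{1/3}.
$$
For each $v\in[s,t]$, \eqref{abs} in $\mathcal Y$, on $[v,t]$, gives
$\|\bar u_t\|_{3,\infty}\leq Ce^{kT}\|\bar u_v\|_{3,1}$. It remains to average this
inequality over $v\in[s,t]$.\hfill$\square$

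\end{document}
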